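\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Var}{\operatorname{Var}}

\title{The Rightmost Particle of the Contact Process with Inherited Sterility in the Whole Survival Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two contact processes with blocked sites: the Spont process and the contact process with inherited sterility (IS). On $\Z$, Alvarenga and Deshayes proved a law of large numbers and a central limit theorem for the rightmost particle of both, assuming that the Spont process is supercritical. We show that, although IS is not attractive, its fertile individuals have the same law as the particles of an attractive process. We deduce that IS has a single survival threshold and that both processes die out at their thresholds. Whenever survival is possible, we obtain a law of large numbers with positive speed and a functional central limit theorem with positive variance. For IS, this range of parameters is strictly larger than the earlier one. We also compare the speeds, study their monotonicity, and prove a shape theorem in every dimension.
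\end{abstract}

\section{Introduction}

The \textbf{contact process} of Harris \cite{Har74} is a Markov process on $\{0,1\}^{\Z^d}$ in which each particle dies at rate $1$ and gives birth onto each empty neighbouring site at rate $\lambda$. It has a critical value $\lambda_c=\lambda_c(d)\in(0,\infty)$. Started from one particle, it survives with positive probability exactly when $\lambda>\lambda_c$, the case of equality being settled in \cite{BG90}. On $\Z$, the rightmost particle of a surviving process moves at a speed $\alpha(\lambda)>0$ (see \cite{Dur80,Lig85}), with Gaussian fluctuations \cite{GP87,Kuc89}. All these results rely on attractivity: adding particles at time $0$ can only add particles later.

Part of this theory has been extended to environments that evolve on their own, starting with Broman \cite{Bro07}. Remenik \cite{Rem08} proved extinction at criticality and complete convergence for a model in which sites are blocked and unblocked independently. Garet and Marchand \cite{GM14} proved linear growth for a discrete-time model with a hostile species. Reitmeier and Seiler \cite{RS25} proved shape theorems for a class of autonomous backgrounds that modulate the birth and death rates.

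Here we study two models of Velasco \cite{Vel24} in which the environment depends on the particles. Both have parameters $\lambda$ and $p$, and a third state, called blocked, which receives no births and turns empty at rate $1$.
\begin{itemize}
\item \textbf{IS:} fertile particles give birth at rate $\lambda$ onto each empty neighbour. The child is fertile with probability $p$. Otherwise it is sterile and blocks its site.
\item \textbf{Spont:} particles give birth at rate $\lambda p$ onto each empty neighbour, and empty sites become blocked at rate $2d\lambda(1-p)$.
\end{itemize}
The Spont process is attractive and lies below IS. The IS process is not attractive, because fertile particles create obstacles. For $\lambda>\lambda_c$ it survives when $p$ is close to $1$ and dies out when $p$ is small \cite{Vel24,LMY25}, but the existence of a single threshold was left open in \cite{Vel24}.

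The closest work to ours is that of Alvarenga and Deshayes \cite{AD25}. They proved a law of large numbers and a central limit theorem for the rightmost particle of both models on $\Z$, for $p$ above the threshold of the \emph{Spont} process. They asked whether linear growth holds throughout the survival phase of IS, how the speeds compare, whether the speeds are monotone in the parameters, and whether there is an asymptotic shape in higher dimensions. Fronts of other non-attractive systems have since been studied by Birkner, Callegaro and \v{C}ern\'y \cite{BCC26} in discrete time, and by Mountford, Santos, Terra and Vares \cite{MSTV26} for the contact process with a sufficiently short immunity.

We answer the four questions of \cite{AD25}. Our main result (Theorems~\ref{thm:lln} and~\ref{thm:clt}) is a law of large numbers with positive speed, and a functional central limit theorem with positive variance, under the sole assumption that the process can survive. For IS, the variance in \cite{AD25} was only shown to be non-negative. Theorem~\ref{thm:phase} identifies the survival phase. Theorem~\ref{thm:speeds} shows that the survival phase of IS is strictly larger than that of Spont on $\Z$, and treats the speeds. Theorem~\ref{thm:shape} is the shape theorem.

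The main idea is to decide whether a child is fertile at the moment its site becomes empty, and not at the moment of birth. This does not change the law of the process. For the fertile particles, a site reserved for a sterile child is the same as a site that already holds one. Once these two states are merged, the environment is autonomous and the process is attractive. It is in fact Remenik's model, up to a time change. We place this process and Spont in one family and adapt classical tools to it: the block construction of \cite{BG90} as presented in \cite{Lig99}, the renewal times of \cite{Kuc89} in the form given to them in \cite{AD25}, Durrett's bound on the gain from one extra particle \cite{Dur80}, and the restarts of \cite{GM12}.

Section~\ref{sec:models} contains the models, the results and the attractive representation. Section~\ref{sec:special} defines the renewal times, and Section~\ref{sec:estimates} proves the estimates they require. Section~\ref{sec:markov} gives the i.i.d.\ structure, and Section~\ref{sec:proofs} proves the theorems. The representation is proved in Section~\ref{sec:construction}, and Section~\ref{sec:open} lists open questions.

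\section{Models and main results}\label{sec:models}

\subsection{Notation for configurations}

We write $|x|$ for the supremum norm, $Q_n=\{x\in\Z^d:|x|\le n\}$, and $x\sim y$ for nearest neighbours. In a configuration $c\in\{-1,0,1\}^{\Z^d}$, a site in state $1$, $0$ or $-1$ is \textbf{occupied}, \textbf{empty} or \textbf{blocked}. Configurations are ordered sitewise. Let $A(c)$ be the set of occupied sites, and call $c$ \textbf{finite} if $A(c)$ is finite and non-empty. Let $n_x=n_x(c)$ be the number of occupied neighbours of $x$, and let $c^{x,i}$ be $c$ with the state of $x$ changed to $i$. For $B\subset\Z^d$, the configuration $B^-$ is $1$ on $B$ and $-1$ elsewhere, and $\delta_x^-=\{x\}^-$.

When $d=1$, let $r(c)=\sup A(c)$, $\cC^x=\{c:r(c)=x\}$ and $\cC=\bigcup_{x\in\Z}\cC^x$. Let $h_x$ be $1$ on $(-\infty,x]$ and $0$ elsewhere, and let $h=h_0$. Every $c\in\cC^x$ satisfies $\delta_x^-\le c\le h_x$.

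For a process started from $c$, we write $A_t^c$ for its occupied set and $r_t^c=\sup A^c_t$. We also set
\[
\tau(c)=\inf\{t:A_t^c=\emptyset\},\qquad \cS(c)=\{\tau(c)=\infty\},\qquad t^c(x)=\inf\{t:x\in A^c_t\}.
\]
Constants $C,\gamma\in(0,\infty)$ depend only on $d$ and the parameters, and may change from line to line.

\subsection{Spont and IS dynamics}

Let $\lambda>0$ and $p\in(0,1]$. The transition rates at a site $x$ are:
\[
\begin{array}{c|ccc}
 & 0\to1 & 0\to-1 & \pm1\to0\\ \hline
\text{Spont }(\xi_t) & \lambda p\,n_x & 2d\lambda(1-p) & 1\\
\text{IS }(\eta_t) & \lambda p\,n_x & \lambda(1-p)\,n_x & 1
\end{array}
\]
For $p=1$, both are the contact process.

\begin{rk}[Theorems 2 and 3 of \cite{Vel24}]\label{rk:coupling}
Let $(\zeta_t)$ be the contact process with rate $\lambda p$. If $\xi_0\le\eta_0$, there is a coupling with $\xi_t\le\eta_t$ for all $t$. If $\eta_0\le\zeta_0$, there is a coupling with $\eta_t\le\zeta_t$ for all $t$.
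\end{rk}

The \textbf{survival phase} of either process is the set of $(\lambda,p)$ for which $\PP(\cS(c))>0$ for some finite $c$.

\begin{thm}[Phase transition]\label{thm:phase}
Let $d\ge1$. For each process, the survival phase is open in $(0,\infty)\times(0,1]$, and on it $\PP(\cS(c))>0$ for every finite $c$. Neither process survives if $\lambda\le\lambda_c$. If $\lambda>\lambda_c$, there are thresholds
\[
\lambda_c/\lambda\le p_{\IS}(\lambda)\le p_{\SP}(\lambda)<1
\]
such that each process is in its survival phase if and only if $p$ is strictly larger than its threshold. For IS, $\PP(\cS(c))$ is non-decreasing in $\lambda$ and in $p$.
\end{thm}

The existence of $p_{\SP}$ is due to Velasco \cite{Vel24}, and the standing assumption of \cite{AD25} is $p>p_{\SP}(\lambda)$.

\begin{thm}[Speed of the rightmost particle]\label{thm:lln}
Let $d=1$ and consider the IS or the Spont process at any point of its survival phase. There is $\mu>0$ such that, for every $c\in\cC$, conditionally on $\cS(c)$,
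\[
r_t^c/t\longrightarrow\mu\quad\text{almost surely.}
\]
\end{thm}

\begin{thm}[Functional CLT for the rightmost particle]\label{thm:clt}
In the same setting there is $\Sigma\in(0,\infty)$ such that, for every $c\in\cC$, conditionally on $\cS(c)$,
\[
\Big(\frac{r^c_{nt}-\mu nt}{\sqrt n}\Big)_{t\ge0}\Longrightarrow(\Sigma B_t)_{t\ge0}
\]
in the Skorokhod space, where $B$ is a standard Brownian motion.
\end{thm}

Write $\mu_{\IS}(\lambda,p)$ and $\mu_{\SP}(\lambda,p)$ for the two speeds, and set each to $0$ outside its survival phase. Thus $\alpha(\lambda)=\mu_{\IS}(\lambda,1)=\mu_{\SP}(\lambda,1)$.

\begin{thm}[Comparison of speeds]\label{thm:speeds}
Let $d=1$.
\begin{enumerate}
\item[(a)] Both speeds are continuous on $(0,\infty)\times(0,1]$.
\item[(b)] If $p<1$ and $(\lambda,p)$ is in the survival phase of IS, then $\mu_{\SP}(\lambda,p)<\mu_{\IS}(\lambda,p)<\alpha(\lambda p)$. Moreover, for every $\lambda>\lambda_c$,
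\[
\lambda_c/\lambda<p_{\IS}(\lambda)<p_{\SP}(\lambda).
\]
\item[(c)] On the respective survival phases, $\mu_{\IS}$ is strictly increasing in $\lambda$ and in $p$, and $\mu_{\SP}$ is strictly increasing in $p$.
\item[(d)] For $p<1$ we have $\mu_{\SP}(\lambda,p)\le1+1/(2\lambda(1-p))$. For every $p<1$ close enough to $1$, the map $\lambda\mapsto\mu_{\SP}(\lambda,p)$ is not monotone, even on the survival phase.
\end{enumerate}
\end{thm}

\begin{thm}[Asymptotic shape]\label{thm:shape}
Let $d\ge1$ and consider either process at any point of its survival phase. There is a norm $\nu$ on $\mathbb R^d$ such that, for every finite $c$, almost surely on $\cS(c)$, all the times $t^c(x)$ are finite and $t^c(x)/\nu(x)\to1$ as $|x|\to\infty$. Consequently, for every $\varepsilon>0$ and all large $t$,
\[
\{x\in\Z^d:\nu(x)\le(1-\varepsilon)t\}\subset\bigcup_{s\le t}A^c_s\subset\{x\in\Z^d:\nu(x)\le(1+\varepsilon)t\}.
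\]
\end{thm}

\subsection{Graphical construction}

We now define an auxiliary process $(\chi_t)$, which we call the \textbf{gated process}. Its parameters are $\beta>0$, $a\in(0,1]$ and $\kappa\ge0$. It is built from a family $\cH$ of independent Poisson marks on $\Z^d\times(0,\infty)$:
\begin{itemize}
\item \textbf{Arrows} from $x$ to $y\sim x$ occur at rate $\beta$. If $x$ is occupied and $y$ is empty, then $y$ becomes occupied.
\item \textbf{Good healing marks} at $x$ occur at rate $a$ and set the state of $x$ to $0$.
\item \textbf{Bad healing marks} at $x$ occur at rate $1-a$ and set the state of $x$ to $-1$.
\item \textbf{Closing marks} at $x$ occur at rate $\kappa$. If $x$ is empty, it becomes blocked.
\end{itemize}
A \textbf{chain} is a path that moves up the time lines and along arrows, ignoring the other marks. Let $R_t$ be the largest number of arrows in a chain from $(0,0)$ up to time $t$, and let $K=1+2de^2\beta$. Counting chains gives
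\begin{equation}\label{eq:aml}
\PP(R_t\ge k)\le(2d\beta t)^k/k!\le e^{-k}\qquad\text{for integers }k\ge Kt.
\end{equation}
The same bound holds backwards in time. So the state at $(x,t)$ depends on finitely many marks, and the process is well defined.

To run the process \textbf{within} $B\subset\Z^d$ means to keep only the arrows with both ends in $B$. We write $\cF_t$ for the $\sigma$-field of the marks up to time $t$, and $\cH^{x,s}$ for the marks after time $s$, translated so that $(x,s)$ is the origin. Let $\theta=\theta(\beta,a,\kappa)=\PP(\cS(\delta_0^-))$.

\subsection{Hidden attractivity}

Let $\hat c$ be obtained from $c$ by blocking each empty site independently with probability $1-a$, independently of $\cH$.

\begin{prop}\label{prop:rep}
The process of occupied sets of Spont or IS started from $c$ has the same law as that of the gated process started from $\hat c$, where
\[
(\beta,a,\kappa)=(\lambda p,\,1,\,2d\lambda(1-p))\ \text{ for Spont},\qquad(\beta,a,\kappa)=(\lambda,\,p,\,0)\ \text{ for IS}.
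\]
The same holds for the processes on a finite box.
\end{prop}

For Spont this is immediate, since $\hat c=c$ and the rates agree. For IS the proof is in Section~\ref{sec:construction}.

\begin{rk}
The statement concerns the fertile particles only. It is therefore consistent with \cite[Proposition 1]{Vel24}, which rules out order-preserving couplings of whole IS configurations. For $\kappa=0$ and $a<1$, the gated process is a time change of the model of \cite{Rem08}, where the block construction is carried out for that case. We give a proof that covers all $\kappa\geq0$. The framework of \cite{RS25} does not apply directly, because here a healing mark changes the particle and the environment at the same time.
\end{rk}

From now on we work with the gated process, unless stated otherwise. A site is \textbf{fresh} at time $t$ if it has no healing mark in $(0,t]$. Given $c$, a site $y$ is \textbf{open} at time $t$ if the last healing or closing mark at $y$ in $(0,t]$ is a good healing mark, or if there is no such mark and $c(y)\ge0$. This depends on $c$ only when $y$ is fresh. An \textbf{active path} for $c$ is a chain that meets no healing mark and uses only arrows that point to open sites.

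\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $c\le c'$, then $\chi^c_t\le\chi_t^{c'}$ for all $t$. The process also increases when arrows are added, closing marks are deleted, or bad healing marks are made good.
\item[(b)] $x\in A_t^c$ if and only if an active path for $c$ joins $A(c)\times\{0\}$ to $(x,t)$.
\item[(c)] Let $A(c)=\bigcup_iB_i$, and let $c_i$ be obtained from $c$ by blocking the occupied sites outside $B_i$. Then $A_t^c=\bigcup_iA_t^{c_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Each mark acts as an order-preserving map. Arrows never lower a state, and closing marks never raise one. This gives (a). An unoccupied site is empty exactly when it is open, which gives (b).

In (c), the inclusion $\supset$ follows from (a). Conversely, take an active path for $c$, and consider its last stay at a site $y\in A(c)$ that is still fresh. Replace the earlier part of the path by the time line of $y$. Afterwards the path enters only sites that are not fresh or not in $A(c)$. It is therefore active for any $c_i$ with $y\in B_i$.
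\end{proof}

Call $(w,v)$ an \textbf{early point} if a chain joins $(0,0)$ to $(w,v)$ and $w$ is fresh at time $v$.

\begin{lem}\label{lem:early}
The probability that there is an early point with $|w|+v\ge m$ is at most $Ce^{-\gamma m}$.
\end{lem}

\begin{proof}
If $(w,v)$ is early, then either $R_{|w|/K}\ge|w|$ or $w$ is fresh at time $|w|/K$. By \eqref{eq:aml}, this has probability at most $2e^{-|w|/K}$, which we sum over $|w|\ge m/2$. If $|w|<m/2$, then $w$ must be fresh at time $m/2$, which has probability $e^{-m/2}$ for each $w$.
\end{proof}

\begin{lem}\label{lem:forget}
Let $c$ be finite, and let $c_M$ equal $c$ on $Q_M$ and $-1$ elsewhere. Then $\PP(A_t^c=A_t^{c_M}\text{ for all }t)\to1$ as $M\to\infty$. Moreover, $\PP(\cS(c))>0$ if and only if $\theta>0$.
\end{lem}

\begin{proof}
Let $Q_M\supset A(c)$. A path from $A(c)$ that is active for $c$ but not for $c_M$ enters a fresh site outside $Q_M$. So the first claim follows from Lemma~\ref{lem:early}.

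If $\theta>0$, then $c$ can survive, because $c\ge\delta_x^-$ for some $x$. If $c$ can survive, then so can some $c_M$, and hence $Q_M^-$. The process from $\delta_0^-$ occupies all of $Q_M$ at time $1$ with positive probability, so $\theta>0$.
\end{proof}

\section{Special property and renewal times}\label{sec:special}

In this section $d=1$, except in Lemma~\ref{lem:restart}.

\subsection{Special property}

Following \cite{AD25}, we look for times after which the rightmost particle moves independently of the surrounding configuration. By attractivity, it is enough to compare two processes.

\begin{definition}
Let $r_t^-$ and $r_t^+$, $t\ge s$, be the rightmost particles of the processes started at time $s$ from $\delta_x^-$ and from $h_x$. The \textbf{failure time} of $(x,s)$ is
\[
F(x,s)=\inf\{t\ge s:r_t^-\ne r_t^+\}.
\]
The point $(x,s)$ has the \textbf{special property} if $F(x,s)=\infty$.
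\end{definition}

Before time $F(x,s)$, all processes started at time $s$ from $\cC^x$ have the same rightmost particle. Since $r_t^+$ is always finite, the special property implies that they all survive.

\begin{lem}\label{lem:inference}
Let $c\in\cC$, $r_t=r^c_t$, $k<n$ and $r_k>-\infty$. If $F(r_k,k)>n$ and $F(r_n,n)=\infty$, then $F(r_k,k)=\infty$.
\end{lem}

\begin{proof}
At time $n$, the two processes that define $F(r_k,k)$ are both in $\cC^{r_n}$. Their rightmost particles therefore agree from then on.
\end{proof}

We say that a bound is \textbf{locally uniform} if its constants can be chosen the same on a neighbourhood of the given $(\beta,a,\kappa)$.

\begin{prop}\label{prop:F}
If $\theta>0$, then $q:=\PP(F(0,0)=\infty)>0$ and $\PP(t<F(0,0)<\infty)\le Ce^{-\gamma t}$. Both bounds are locally uniform.
\end{prop}

The proof is postponed to Section~\ref{sec:discrepancy}.

\subsection{Definition of renewal times}

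For the process started from $c\in\cC$, an integer $n\ge0$ is a \textbf{renewal time} if $r_n>-\infty$ and $F(r_n,n)=\infty$. We list the renewal times as $\sigma_0<\sigma_1<\cdots$. The following standard lemma will be used several times.

\begin{lem}\label{lem:restart}
Let $S_0\le S_1\le\cdots$ be stopping times, possibly infinite. Suppose that, on $\{S_i<\infty\}$,
\[
\PP(S_{i+1}=\infty\mid\cF_{S_i})\ge q_0>0,\qquad\PP(t<S_{i+1}-S_i<\infty\mid\cF_{S_i})\le Ce^{-\gamma t}.
\]
Then $\sum_i\PP(S_i<\infty)\le1/q_0$. On $\{S_0<\infty\}$ there is almost surely a last finite time $S_J$, and $S_J-S_0$ has an exponential tail, with constants depending only on $q_0,C,\gamma$.
\end{lem}

\begin{proof}
We have $\PP(S_i<\infty)\le(1-q_0)^i$. For small $u>0$, the hypotheses give
\[
\EE[e^{u(S_{i+1}-S_i)};S_{i+1}<\infty\mid\cF_{S_i}]\le1-q_0/2.
\]
Hence $\EE[e^{u(S_J-S_0)};S_0<\infty]\le\sum_i(1-q_0/2)^i<\infty$.
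\end{proof}

In each application, $S_i$ is the start of an attempt made from an occupied site, and $S_{i+1}$ is the time at which it fails. We set $S_{i+1}=\infty$ if no site is occupied at time $S_i$.

\begin{cor}\label{cor:renewal}
Let $\theta>0$ and $c\in\cC$. Then $\cS(c)=\{\sigma_0<\infty\}$ almost surely. Moreover, the probability that the process survives but has no renewal time in $[1,t]$ is at most $Ce^{-\gamma t}$, locally uniformly.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:restart} and Proposition~\ref{prop:F} with $S_0=1$ and $S_{i+1}=\lceil F(r_{S_i},S_i)\rceil$. On $\cS(c)$, the time $S_J$ is a renewal time.
\end{proof}

\section{Estimates in the survival phase}\label{sec:estimates}

The dimension is arbitrary until Section~\ref{sec:discrepancy}.

\subsection{A block construction}

Given $n$, we say that there is a \textbf{seed} at $x$ if all of $x+Q_n$ is occupied. A process with a seed at $x$ dominates the process restarted from $(x+Q_n)^-$, and the latter does not depend on the earlier marks. The next proof follows the scheme of \cite{BG90} and \cite[Section I.2]{Lig99}, arranged so that every block ends at the same deterministic time.

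\begin{prop}\label{prop:block}
Let $\theta>0$ and $\varepsilon\in(0,1)$. There are integers $n<\ell$ and a time $H\ge1$ with the following property. For every $x\in Q_\ell$ and every unit vector $e\in\Z^d$, with probability larger than $1-\varepsilon$, the process started from $(x+Q_n)^-$ and run within $Q_{3\ell}$ has a seed at some point of $\ell e+Q_\ell$ at time $H$.
\end{prop}

\begin{proof}
\emph{Step 1: positive correlations.} Within a finite box and from a fixed configuration, events that decrease with the trajectory are positively correlated. To see this, replace the good healing marks by two independent families of rate $a$. One turns $1$ into $0$, and the other turns $-1$ into $0$. The generator is unchanged. Every mark is now an order-preserving map that either never lowers or never raises a state. The trajectory is thus increasing in some Poisson processes and decreasing in the others, and the Harris--FKG inequality \cite[Theorem 20.4]{LP17} applies.

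\emph{Step 2: choice of a box.} Define $\delta$ by $\delta^{1/(d2^d)}=\varepsilon/6$. By ergodicity under translations, almost surely some $\delta_x^-$ survives. We may therefore choose $n$ so that the process from $Q_n^-$ dies out with probability less than $\delta^2$. Let $m$ be a large number, depending on $n$ and $\varepsilon$ as specified in Step 3.

Run this process within $Q_L$. Let $N(L,t)$ be its number of particles at time $t$. Let $I(L,t)$ be the total time during $[0,t]$ for which the sites of $\{|x|=L\}$ are occupied. Suppose that no arrow leaves $Q_L$ from an occupied site before $t$, and that each particle present at time $t$ is healed before it sends an arrow. Then the unrestricted process dies out. On $\{N\le m,I\le m\}$, this has conditional probability at least $e^{-2d\beta m}(1+2d\beta)^{-m}$ given the marks within $Q_L$ up to time $t$. By L\'evy's zero--one law, for any sequences $L_j,t_j\uparrow\infty$,
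\begin{equation}\label{eq:levy}
\limsup_j\PP\big(N(L_j,t_j)\le m,\ I(L_j,t_j)\le m\big)<\delta^2.
\end{equation}
The same argument without the box gives $s_0$ such that $\PP(|A_t|\le m)<\delta^2$ for all $t\ge s_0$.

The function $\varphi_L(t)=\PP(N(L,t)\le m)$ is continuous and tends to $1$ as $t\to\infty$. As $L\to\infty$, it converges to $\PP(|A_t|\le m)$ uniformly on compact sets. Hence $T=T(L)=\inf\{t\ge s_0:\varphi_L(t)\ge\delta\}$ tends to infinity, and $\varphi_L(T)=\delta$ for large $L$. By \eqref{eq:levy} and Step 1, there are arbitrarily large $L$ with
\begin{equation}\label{eq:box}
\PP(N(L,t)\le m)\le\delta\ \text{ for all }t\in[s_0,T],\qquad\PP(I(L,T)\le m)\le\delta.
\end{equation}
Fix such an $L>n$, large enough that $T\ge2s_0+2$ and that the boundary is reached before time $1$ with probability at most $\varepsilon/20$. Put $\ell=L+n+1$.

The box is covered by $2^d$ closed orthants. Its boundary is covered by $d2^d$ pieces, each the intersection of a face with an orthant. By symmetry, Step 1 and \eqref{eq:box}, each of the following has probability at least $1-\varepsilon/6$:
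\begin{itemize}
\item a given orthant contains more than $m/2^d$ particles at a given time $t\in[s_0,T]$;
\item a given piece has occupation time more than $m/(d2^d)$ during $[0,T]$.
\end{itemize}

\emph{Step 3: two moves.} Let $p_n>0$ be the minimum, over $y\in Q_n$, of the probability that the process from $\delta_y^-$ within $Q_n$ fills $Q_n$ at time $1$.

Among more than $m/2^d$ particles, at least $m2^{-d}(4n+1)^{-d}$ have disjoint boxes $x+Q_n$. Each fills its box one time unit later with probability at least $p_n$, using disjoint sets of marks. For large $m$, they all fail with probability at most $\varepsilon/20$. This gives the
\begin{quote}
\textbf{Top move.} Fix an orthant and $s\in[s_0+1,T+1]$. With probability larger than $1-\varepsilon/3$, the process from $Q_n^-$ within $Q_{L+n}$ has, at time $s$, a seed at a point of $Q_L$ in that orthant.
\end{quote}

Next, fix a piece of the face with outer normal $e$, and condition on the marks within $Q_L$. For $x$ in the piece and an integer $1\le k\le T$, let $s_{x,k}$ be the time for which $x$ is occupied during $[k,k+1]\cap[0,T]$. Call $(x,k)$ successful if:
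\begin{itemize}
\item the only healing or closing mark at $x+e$ in $(k-1,k+1]$ is a good healing mark in $(k-1,k]$;
\item an arrow goes from $x$ to $x+e$ during the time counted by $s_{x,k}$;
\item the process started at time $k+1$ from $\delta^-_{x+e}$ within $x+(n+1)e+Q_n$ fills that box at time $k+2$.
\end{itemize}
A success produces a seed at $x+(n+1)e$. It has conditional probability at least $\gamma p_ns_{x,k}$. Sort the pairs $(x,k)$ by the residues of $x$ modulo $2n+1$ and of $k$ modulo $3$. In each class the successes are conditionally independent, and some class carries a fraction at least $(2n+1)^{1-d}/3$ of $\sum s_{x,k}$. So, for large $m$, if $\sum s_{x,k}>m/(d2^d)$ then all pairs fail with probability at most $\varepsilon/20$. This gives the
\begin{quote}
\textbf{Side move.} Fix $e$ and a sign for each other coordinate. With probability larger than $1-\varepsilon/3$, the process from $Q_n^-$ within $Q_{\ell+n}$ has, at some integer time $t\le T+2$, a seed at a point $\ell e+y$, where $y\in Q_L$ is orthogonal to $e$ and has the given signs.
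\end{quote}

\emph{Step 4: steering.} Let $H=2T+2$. From the seed at $x\in Q_\ell$, make a side move in direction $e$, stopping at the first integer time $t$ at which it succeeds. Choose the signs opposite to those of the coordinates of $x$. Since $L<\ell$, the new seed is at a point of $\ell e+Q_\ell$. Then make two top moves, each of duration $(H-t)/2\in[s_0+1,T+1]$, choosing each orthant to point towards $\ell e$. The seeds stay centred in $\ell e+Q_\ell$, and all the marks used lie within $Q_{3\ell}$. By the strong Markov property, the three moves succeed with probability larger than $1-\varepsilon$.
\end{proof}

\subsection{Extinction times and linear growth}

We use two known results. The first is that, for any $\pi<1$ and any range of dependence, a finite-range dependent Bernoulli field on $\Z$ with marginals close enough to $1$ dominates the independent field of density $\pi$ \cite{LSS97}.

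The second concerns oriented bond percolation on $\{(j,k):j+k\text{ even}\}$, with a fixed supercritical density $\pi<1$. Let $W_k$ be level $k$ of the cluster of the origin, and let $\Omega_\infty$ be the event that this cluster is infinite. By \cite[Sections 11 and 12]{Dur84},
\begin{equation}\label{eq:op}
\PP(W_k\ne\emptyset,\ \Omega_\infty^c)\le Ce^{-\gamma k},\qquad\PP(\Omega_\infty,\ \max W_k\le\gamma k)\le Ce^{-\gamma k}.
\end{equation}
We need the following consequence. For $j\ge0$ and $m\ge1$,
\begin{equation}\label{eq:visits}
\PP\big(\Omega_\infty,\ j\in W_i\text{ for fewer than $m$ levels }i\le C(j+m^2)\big)\le Ce^{-\gamma m}.
\end{equation}
To prove it, extend the percolation to negative levels and let $k\ge\max(m,j/\gamma)$. On $\Omega_\infty$, outside an event of probability $Ce^{-\gamma m}$, we have $\min W_i<j<\max W_i$ for all $i\ge k$. By planarity, $j\in W_i$ then holds as soon as $(j,i)$ has an infinite backward cluster. Explore backward clusters from column $j$, starting at the top of $[k,k+m]$ and restarting just below each cluster that dies. By \eqref{eq:op} and Lemma~\ref{lem:restart}, an infinite one starts in $[k,k+m]$, except with probability $Ce^{-\gamma m}$. A union bound over $m$ disjoint consecutive windows gives \eqref{eq:visits}.

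\begin{prop}\label{prop:growth}
If $\theta>0$, then $\theta$ is bounded away from $0$ on a neighbourhood of $(\beta,a,\kappa)$. Moreover, locally uniformly, for all $t\ge1$ and $x\in\Z^d$,
\begin{align}
\PP(t<\tau(c)<\infty)&\le Ce^{-\gamma t}&&\text{for every finite }c,\label{eq:sc}\\
\PP\big(\cS(c),\ t^c(x)>C(|x|+t)\big)&\le Ce^{-\gamma\sqrt t}&&\text{whenever }A(c)=\{0\}.\label{eq:all}
\end{align}
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:block} with a small $\varepsilon$ depending only on $d$ and $\pi$. Its conclusion consists of finitely many strict inequalities for events in a bounded space-time region. It therefore holds on a neighbourhood of the parameters, with the same $n,\ell,H$. We use nothing else about the parameters, so all the bounds below are locally uniform.

Let $(z_j)_{j\in\Z}$ be a path in $\Z^d$ with $z_0=0$ and $\|z_j-z_{j'}\|_1=|j-j'|$. Such a path can be made to pass through any prescribed site. Start from a seed at the origin. At time $kH$, choose for each $j$ a point of $\ell z_j+Q_\ell$, taking one that carries a seed whenever possible. Declare the bond from $(j,k)$ to $(j\pm1,k+1)$ open if the event of Proposition~\ref{prop:block} occurs for this point, in the direction $z_{j\pm1}-z_j$, with the marks in $(\ell z_j+Q_{3\ell})\times(kH,(k+1)H]$. If $(j,k)$ is joined to the origin, there is a seed in $\ell z_j+Q_\ell$ at time $kH$.

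Given the past, the bonds of level $k$ are open with probability larger than $1-\varepsilon$, and bonds with $|j-j'|>6d$ use disjoint marks. We apply \cite{LSS97} level by level, adding independent randomness to the filtration. This yields an independent percolation of density $\pi$ below these bonds, whose first $k$ levels are known at time $kH$.

An attempt from an occupied site $y$ at time $S_i$ is now as follows. We ask that the process from $\delta_y^-$ have a seed at $y$ at time $S_i+1$, and then we run the percolation from this seed. The attempt fails when the seed does not appear or the cluster dies. It never fails with probability bounded below, which proves the claim about $\theta$. By \eqref{eq:op}, Lemma~\ref{lem:restart} applies with $S_0=0$. Either no site is occupied at time $S_J$, or the process survives. This proves \eqref{eq:sc}.

For \eqref{eq:all}, choose the path of each attempt so that $|x-y-\ell z_j|\le\ell$ for some $0\le j\le C(|x-y|+1)$. Whenever $j\in W_i$, there is a particle within distance $2\ell$ of $x$. Then, given the past, $x$ becomes occupied in the next unit of time with probability bounded below. Apply \eqref{eq:visits} with $m=\lceil\sqrt t\,\rceil$. Given that the attempt is made, the probability that it never fails and yet $x$ is not occupied within time $C(|x-y|+t)$ is at most $Ce^{-\gamma\sqrt t}$. We sum this over the attempts, whose expected number is bounded. Finally, by Lemma~\ref{lem:restart} and \eqref{eq:aml}, the last attempt has $S_J\le t$ and $|y|\le Kt$, except with probability $Ce^{-\gamma t}$.
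\end{proof}

\subsection{Discrepancies and proof of Proposition~\ref{prop:F}}\label{sec:discrepancy}

Let $d=1$ and $F=F(0,0)$. Write $A_t^-$ for the occupied set of the process from $\delta_0^-$. The next lemma is the analogue of the discrepancy lemmas of \cite{AD25}.

\begin{lem}\label{lem:split}
On $\cS(\delta_0^-)\cap\{F<\infty\}$, there is at time $F$ an arrow from a site of $A^-_F$ to a fresh site $w\ge1$. In particular, $(w,F)$ is an early point.
\end{lem}

\begin{proof}
Let $\Gamma^+$ be an active path for $h$ from $(-\infty,0]\times\{0\}$ to $(r_F^+,F)$. Let $\Gamma^-$ be an active path for $\delta_0^-$ from $(0,0)$ to $(r_F^-,F)$. Since $r_F^+>r_F^-$, the paths meet, and $\Gamma^+>\Gamma^-$ after their last meeting. Let $v\le F$ be the first time after that meeting at which $w:=\Gamma^+(v)\notin A_v^-$.

At time $v$, the path $\Gamma^+$ follows an arrow from a site of $A^-_v$ to $w$. The site $w$ is open for $h$ but not for $\delta_0^-$, so it is fresh. Being fresh and not in $A_v^-$, it has never been in $A^-$. The sites visited by $A^-$ up to time $v$ form an interval that contains $0$ and $\Gamma^-(v)<w$. So $w$ lies to the right of this interval. Thus $w\ge1$ and $r_v^+\ge w>r_v^-$, which forces $v=F$.
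\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
We have $F\le\tau(\delta_0^-)$. So, by Lemma~\ref{lem:split}, if $t<F<\infty$ then either $t<\tau(\delta_0^-)<\infty$ or there is an early point after time $t$. The tail bound follows from \eqref{eq:sc} and Lemma~\ref{lem:early}.

Let $E_M$ be the event that, during $[0,1]$, the origin has no healing mark and sends no arrow, while each of $1,\dots,M$ has a healing mark. Let $E_M'$ be the event that, for the marks $\cH^{0,1}$, the process from $\delta_0^-$ survives and there is no early point with $|w|>M$. These events are independent, $\PP(E_M)>0$, and $\PP(E'_M)\ge\theta-Ce^{-\gamma M}\ge\theta/2$ for large $M$. On $E_M\cap E_M'$, the process from $\delta_0^-$ survives and the arrow of Lemma~\ref{lem:split} cannot exist. Hence $q\ge\PP(E_M)\theta/2$. All these bounds are locally uniform.
\end{proof}

\section{Markov-type property and i.i.d.\ structure}\label{sec:markov}

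Let $d=1$ and $\theta>0$, and put $\bar\PP=\PP(\,\cdot\mid F(0,0)=\infty)$. The $k$th \textbf{cycle} consists of the duration $T_k=\sigma_{k+1}-\sigma_k$ and the path $(r_{\sigma_k+u}-r_{\sigma_k})_{0\le u\le T_k}$. Let $X_k$ be the endpoint of this path and $D_k$ its largest absolute value. For the process from $\delta_0^-$ and $n\ge1$, define
\[
G_n=\{F(0,0)>n,\ F(r_k,k)\le n\text{ for }1\le k<n\}\in\cF_n.
\]

\begin{prop}\label{prop:iid}
For every $c\in\cC$, conditionally on $\cS(c)$, all the $\sigma_k$ are finite and the cycles are i.i.d. Their law does not depend on $c$. The variables $T_0$ and $D_0$ have exponential tails, locally uniformly, and
\begin{equation}\label{eq:cycle}
\PP(T_0=n,X_0=j\mid\cS(c))=\PP(G_n,\ r_n^{\delta_0^-}=j).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:inference},
\[
\{\sigma_0=n\}=\{r_n>-\infty,\ F(r_k,k)\le n\text{ for }0\le k<n\}\cap\{F(r_n,n)=\infty\}.
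\]
The first event is in $\cF_n$. The second depends only on $\cH^{r_n,n}$, which is independent of $\cF_n$. With Corollary~\ref{cor:renewal}, this shows that $\cH^{r_{\sigma_0},\sigma_0}$ has law $\bar\PP$ given $\cS(c)$. By the special property, the cycles are those of the process from $\delta_0^-$ built with these marks. So it suffices to study that process under $\bar\PP$, for which $\sigma_0=0$.

Lemma~\ref{lem:inference} also gives
\[
\{F(0,0)=\infty,\ \sigma_1=n\}=G_n\cap\{F(r_n,n)=\infty\}.
\]
Hence, for $E\in\cF_n$ and any measurable set $B$ of marks,
\[
\bar\PP(\sigma_1=n,\ E,\ \cH^{r_n,n}\in B)=\PP(G_n\cap E)\,\bar\PP(B).
\]
This proves \eqref{eq:cycle}. Since $\bar\PP\le\PP/q$, Corollary~\ref{cor:renewal} shows that $\sigma_1$ has an exponential tail under $\bar\PP$. The marks seen from the end of the first cycle thus have law $\bar\PP$ and are independent of that cycle. Induction gives the i.i.d.\ property. Finally $D_0\le R_{\sigma_1}$, so \eqref{eq:aml} bounds its tail.
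\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

By Proposition~\ref{prop:rep}, after conditioning on $\hat c$, it is enough to prove Theorems~\ref{thm:lln}, \ref{thm:clt} and~\ref{thm:shape} for the gated process with $\theta>0$.

\subsection{Phase transition and limit theorems}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
By Proposition~\ref{prop:rep} and Lemma~\ref{lem:forget}, for any finite $c$, survival is possible exactly when $\theta>0$ at the corresponding parameters. This is an open condition, by Proposition~\ref{prop:growth}. By Lemma~\ref{lem:basic}(a), the gated process increases with $\beta$ and $a$ and decreases with $\kappa$. Also, $\hat c$ increases stochastically with $a$. So the survival probability is non-decreasing in $p$ for both models, and in $\lambda$ for IS.

At $p=1$ we have the contact process. Hence there is no survival for $\lambda\le\lambda_c$. For $\lambda>\lambda_c$, the set of $p$ in the survival phase is a relatively open interval containing $1$. The inequalities $\lambda_c/\lambda\le p_{\IS}\le p_{\SP}$ follow from Remark~\ref{rk:coupling}.
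\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lln} and~\ref{thm:clt}]
We work conditionally on $\cS(c)$. Put
\[
\mu=\frac{\EE X_0}{\EE T_0},\qquad Y_k=X_k-\mu T_k,\qquad\Sigma^2=\frac{\Var Y_0}{\EE T_0}.
\]
For $t\ge\sigma_0$, let $k(t)$ be the index with $\sigma_{k(t)}\le t<\sigma_{k(t)+1}$. Then $k(t)/t\to1/\EE T_0$ almost surely. By the exponential tails, $\max_{k\le n}(T_k+D_k)=O(\log n)$ almost surely. Hence, almost surely,
\[
r_t-\mu t=\sum_{k<k(t)}Y_k+O(\log t).
\]
The $Y_k$ are i.i.d.\ and centred. The strong law gives $r_t/t\to\mu$. Donsker's theorem with a random change of time \cite[Section 14]{Bil99} gives the functional limit.

Take $c=\delta_0^-$. By \eqref{eq:all} and the Borel--Cantelli lemma, $t^c(x)\le Cx$ for all large $x$. Since $r_{t^c(x)}\ge x$, we get $\mu>0$.

It remains to show that $\Sigma>0$. The event $G_1\cap\{r_1=0\}$ occurs if no mark involves the origin during $[0,1]$. The event $G_1\cap\{r_1=1\}$ occurs if the only marks involving the sites $0$ and $1$ during $[0,1]$ are a good healing mark at $1$, followed by an arrow from $0$ to $1$. By \eqref{eq:cycle}, $Y_0$ takes each of the values $-\mu$ and $1-\mu$ with positive probability.
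\end{proof}

\subsection{Comparison of speeds}

Let $d=1$. Call a site \textbf{isolated} up to time $t$ if no mark involves it during $[0,t]$. The nearest isolated sites $x_-<0<x_+$ have geometric tails. Started from $h$, the rightmost particle stays in $[x_-,x_+)$ up to time $t$, and it is determined by the marks between these two sites. It follows that $\EE r_t^h$ is finite and continuous in the parameters. In the same way, the right-hand side of \eqref{eq:cycle} is continuous in the parameters.

\begin{lem}\label{lem:mean}
For the gated, Spont or IS process in its survival phase, $\mu t\le\EE r_t^h=\mu t+o(t)$.
\end{lem}

\begin{proof}
The law of the rightmost particle is stochastically increasing in the initial configuration. For IS this follows from Proposition~\ref{prop:rep}, since $c\le c'$ allows a coupling with $\hat c\le\hat c'$. By the Markov property, $r^h_{kt}$ is therefore dominated by a sum of $k$ independent copies of $r_t^h$. Letting $k\to\infty$ gives $\mu t\le\EE r^h_t$. Since $r_t^h$ is dominated by a Poisson variable of mean $Ct$, Fatou's lemma gives $\limsup\EE r_t^h/t\le\mu$.
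\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speeds}(a)]
We show that the speed of the gated process, set to $0$ where $\theta=0$, is continuous. Where $\theta>0$, this follows from $\mu=\EE X_0/\EE T_0$, from \eqref{eq:cycle}, and from the locally uniform tails.

Now fix a point with $\theta=0$, and let $\alpha_*=\inf_{n\ge1}\EE r_n^h/n$ there. By Lemma~\ref{lem:mean} and the continuity of $\EE r_n^h$, the upper limit of $\mu$ at this point is at most $\max(\alpha_*,0)$. Suppose that $\alpha_*>0$.

For integers $m\le n$, let $Z_{m,n}$ be the displacement by time $n$ of the rightmost particle of the process restarted at time $m$ from $h_{r_m^h}$. Then $Z_{0,n}\le Z_{0,m}+Z_{m,n}$. Also, $(Z_{m,m+k})_k$ is independent of $\cF_m$, and its law does not depend on $m$. The subadditive ergodic theorem \cite[Theorem VI.2.6]{Lig85} gives $r_n^h/n\to\alpha_*$ almost surely. Forward jumps have size one and occur at rate at most $\beta$, so $r_t^h\to\infty$.

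Hence, for large $m$, the following two events each have probability larger than $1/2$, and so occur together with positive probability:
\begin{itemize}
\item the rightmost particle started from $h_m$ is always positive;
\item the leftmost particle started from the mirror image of $h_m$ is always negative.
\end{itemize}
Let $c$ be $1$ on $[-m,m]$ and $0$ elsewhere. The three configurations have the same active paths. By crossing of paths, as long as the process from $c$ is alive, its extreme particles are the two particles above. On the intersection of the two events it is never reduced to one particle, so it survives. By Lemma~\ref{lem:forget}, this contradicts $\theta=0$.
\end{proof}

For parts (b) and (c), we compare two of the original processes, a \emph{lower} one and an \emph{upper} one, both in their survival phases. Primes refer to the upper process. Let $\mathcal L$ and $\mathcal L'$ be the generators, and let $f_u(c)=\EE r_u^c$ for the lower process. In the four cases that we need, $(\mathcal L'-\mathcal L)f(c)$ is a sum over the empty sites $x$ of the following terms.
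\begin{enumerate}
\item[(i)] From $\mathrm{Spont}(\lambda,p)$ to $\IS(\lambda,p)$: \ $\lambda(1-p)(2-n_x)\,[f(c)-f(c^{x,-1})]$.
\item[(ii)] From $\IS(\lambda,p)$ to $\IS(\lambda p,1)$: \ $\lambda(1-p)\,n_x\,[f(c)-f(c^{x,-1})]$.
\item[(iii)] From $\IS(\lambda,p)$ to $\IS(\lambda',p)$, with $\lambda<\lambda'$:
\[
(\lambda'-\lambda)\,n_x\,[pf(c^{x,1})+(1-p)f(c^{x,-1})-f(c)].
\]
\item[(iv)] From $p$ to $p'>p$ in the same model, with $m_x=n_x$ for IS and $m_x=2$ for Spont:
\[
\lambda(p'-p)\,\big\{n_x[f(c^{x,1})-f(c)]+m_x[f(c)-f(c^{x,-1})]\big\}.
\]
\end{enumerate}
For $f=f_u$, every bracket is non-negative, by Proposition~\ref{prop:rep} and attractivity. In (iii), the bracket is $p$ times the mean gain, in the gated process, from changing $x$ from empty to occupied. We always read differences of values of $f_u$ as expected differences under the monotone coupling.

Let $\Delta_u(c)$ be the term of $(\mathcal L'-\mathcal L)f_u(c)$ at $x=r(c)+1$, and let it be $0$ if that site is blocked. If $(c_s)$ is the upper process started from $h$, then
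\begin{equation}\label{eq:duhamel}
\EE'r_t^h-\EE r_t^h\ge\int_0^t\EE'\Delta_{t-s}(c_s)\,ds.
\end{equation}
To see this, work first on $[-M,M]$, with $r=-M-1$ when no site is occupied. For these finite Markov chains, the left-hand side equals $\int_0^t\EE'(\mathcal L'-\mathcal L)f_{t-s}(c_s)\,ds$. Drop all terms but one, and let $M\to\infty$. The isolated sites $x_\pm$ justify dominated convergence.

The next lemma adapts an argument of Durrett \cite{Dur80} to the presence of blocked sites.

\begin{lem}\label{lem:gain}
Let $c\in\cC^0$ have infinitely many occupied sites.
\begin{enumerate}
\item[(a)] Suppose that the states of the sites $x\ge2$ are random, i.i.d.\ in $\{-1,0\}$, and independent of everything else. For the gated, Spont or IS process, replacing $c^{1,-1}$ by $c^{1,1}$ increases $r_u$ by at least $1$ on average.
\item[(b)] If $c=0$ on $[1,\infty)$ and $u\ge1$, then $f_u(c)-f_u(c^{1,-1})\ge\gamma_0:=ae^{-2-\beta-\kappa}(1-e^{-\beta})$.
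\item[(c)] For IS, let $g_c(u)=pf_u(c^{1,1})+(1-p)f_u(c^{1,-1})-f_u(c)$. If $c=0$ on $[1,\infty)$, then $g_c\ge g_h$. Moreover, $\int_0^Ug_h(u)\,du\ge\mu U/\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
We first prove a pathwise inequality for the gated process. Write $r_u(c)$ for $r_u^c$. Let $\bar c$ be $c$ with all of $(-\infty,0]$ occupied, and let $b$ be $c^{1,1}$ with all of $(-\infty,0]$ blocked. Lemma~\ref{lem:basic} gives $r_u(\bar c^{\,1,1})\le\max(r_u(b),r_u(\bar c))$. Since $b\le c^{1,1}$ and $c\le\bar c$, we obtain
\begin{equation}\label{eq:submod}
r_u(\bar c^{\,1,1})-r_u(\bar c)\le\big(r_u(b)-r_u(\bar c)\big)^+\le r_u(c^{1,1})-r_u(c).
\end{equation}

(a) Passing from $c$ to $\hat c$ preserves the hypothesis, so we may consider the gated process. By \eqref{eq:submod} applied to $c^{1,-1}$, we may replace $c$ by $\bar c$. The configuration $\bar c^{\,1,-1}$ is stochastically smaller than $\bar c^{\,1,1}$ translated one step to the left. The claim follows from translation invariance.

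(b) Couple the gated processes started from $\hat c$ and $\hat c^{\,1,-1}$. With probability $\gamma_0$, we have $\hat c(1)=0$ and, during $[0,1]$:
\begin{itemize}
\item there is no healing mark at $0$, and no healing or closing mark at $1$;
\item there is an arrow from $0$ to $1$, and none from $1$ to $2$.
\end{itemize}
At time $1$ the two configurations then differ only at site $1$, which is occupied in one and blocked in the other. The origin is occupied in both. The sites $x\ge2$ are i.i.d.\ and independent of the rest. Now apply (a) on this event, and attractivity on its complement.

(c) The quantity $g_c(u)$ is $p$ times the mean of the right-hand side of \eqref{eq:submod} for the configuration $\hat c^{\,1,0}$. So $g_c\ge g_h$. The only transitions out of $h$ are births at site $1$ and deaths, and deaths lower $f_u$. On $[-M,M]$ we thus have $\partial_uf_u(h)=\mathcal Lf_u(h)\le\lambda g_h(u)$. Integrate, let $M\to\infty$, and use Lemma~\ref{lem:mean}.
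\end{proof}

\begin{lem}\label{lem:clear}
Start IS from $h$ in its survival phase, and let $w(s)$ be the probability that all sites to the right of $r_s$ are empty. Then
\[
\int_0^{t+1}w(s)\,ds\ge w_0t,\qquad\text{where }w_0=\tfrac12e^{-1-\lambda}(1-e^{-1})^{2\lambda}.
\]
\end{lem}

\begin{proof}
Let $N_s$ be the number of sterile particles to the right of $r_s$. The sum $r_s+N_s$ increases only through births at $r_s+1$. Each adds $1$, and they occur at rate at most $\lambda$. The sum decreases by $1$ at rate $N_s$, through deaths of these sterile particles. It also decreases when the rightmost fertile particle dies. Hence
\[
0\le\EE r_t\le\EE(r_t+N_t)\le\lambda t-\int_0^t\EE N_s\,ds.
\]
By Markov's inequality, $\int_0^t\PP(N_s\le2\lambda)\,ds\ge t/2$. Suppose that $N_s\le2\lambda$. With probability at least $2w_0$, during $[s,s+1]$ all these sterile particles die, while the particle at $r_s$ neither dies nor gives birth to its right. So $w(s+1)\ge2w_0\PP(N_s\le2\lambda)$.
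\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speeds}(b)]
Let $p<1$. We combine \eqref{eq:duhamel} with Lemmas~\ref{lem:mean}, \ref{lem:gain}(b) and~\ref{lem:clear}. In case (ii) the upper process has no sterile particles, so $w\equiv1$. Cases (i) and (ii) give
\begin{align*}
\mu_{\IS}(\lambda,p)-\mu_{\SP}(\lambda,p)&\ge\lambda(1-p)\gamma_0w_0&&\text{for }p>p_{\SP}(\lambda),\\
\alpha(\lambda p)-\mu_{\IS}(\lambda,p)&\ge\lambda(1-p)\gamma_0&&\text{for }p>p_{\IS}(\lambda),
\end{align*}
where $\gamma_0$ is the constant of the lower process. If IS survives and Spont does not, then $\mu_{\SP}=0<\mu_{\IS}$. This proves the strict inequalities between the speeds.

The right-hand sides are positive and continuous in $p\in(0,1)$. Let $p$ decrease to each threshold and use part (a). We get $\mu_{\IS}(\lambda,p_{\SP})>0$ and $\alpha(\lambda p_{\IS})>0$. By Theorem~\ref{thm:phase}, these mean that $p_{\SP}>p_{\IS}$ and $\lambda p_{\IS}>\lambda_c$.
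\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speeds}(c)]
In case (iii), \eqref{eq:duhamel} and Lemma~\ref{lem:gain}(c) give
\[
\EE'r_t^h-\EE r_t^h\ge(\lambda'-\lambda)\int_0^tw'(s)\,g_h(t-s)\,ds.
\]
Integrate over $t\in[0,2U]$. The left-hand side becomes $2U^2(\mu'-\mu)+o(U^2)$. The right-hand side becomes at least $(\lambda'-\lambda)\int_0^Uw'\int_0^Ug_h$. Hence $\mu'-\mu\ge(\lambda'-\lambda)w_0'\mu/(2\lambda)>0$.

In case (iv), let $E_s$ be the event that, in the upper process, $r_s=\max_{v\le s}r_v$ and the site $r_s+1$ is empty. On $E_s\cap\{r_s=x\}$, the sites $y\ge x+2$ have never had an occupied neighbour. Their states are i.i.d., and independent of this event and of the other states. By Lemma~\ref{lem:gain}(a), $\EE'\Delta_u(c_s)\ge\lambda(p'-p)\PP'(E_s)$. The running maximum increases at rate $\lambda p'$ on $E_s$, and not otherwise. So
\[
\lambda p'\int_0^t\PP'(E_s)\,ds=\EE'\max_{v\le t}r_v\ge\mu't.
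\]
Now \eqref{eq:duhamel} gives $\mu'-\mu\ge(1-p/p')\mu'>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speeds}(d)]
We may assume that Spont survives. Let $\kappa=2\lambda(1-p)$. Start with $(-\infty,0]$ occupied, and with each positive site blocked independently with probability $\kappa/(1+\kappa)$. This is the stationary law of a site that receives no births.

For $x\ge0$, let $V_x$ be the time from $t^c(x)$ until $x+1$ is open. The time $t^c(x)$ and the variables $V_0,\dots,V_{x-1}$ depend only on the marks and initial states in $(-\infty,x]$. So the $V_x$ are i.i.d., with mean $\kappa/(1+\kappa)$. Since $t^c(x+1)-t^c(x)\ge V_x$ and $t^c(x)/x\to1/\mu_{\SP}$, we get $\mu_{\SP}\le1+1/\kappa$.

In case (iii) with $p=1$ we have $w'\equiv1$ and $g_h\equiv1$, which recovers Durrett's bound $\alpha(\lambda)\ge\lambda-\lambda_c$. Choose $\lambda_0$ with $\alpha(\lambda_0)>2$. By part (a), $\mu_{\SP}(\lambda_0,p)>2$ for all $p$ close to $1$. For such a $p<1$, the speed is $0$ for $\lambda\le\lambda_c$ and is less than $2$ for large $\lambda$. By continuity, it takes the value $2$ on each side of $\lambda_0$.
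\end{proof}

\subsection{The asymptotic shape}

Let $d\ge1$ and $\theta>0$. We first consider the process from $\delta_0^-$. Write $A_t$ and $t(x)$ for its occupied set and hitting times, and $\PP_\cS$ for the law conditioned on its survival. By \eqref{eq:all}, $\|t(x)\|_4\le C(|x|+1)$ under $\PP_\cS$.

\begin{lem}\label{lem:persist}
Let $N\ge2$ and $s=\lceil\sqrt N\rceil$. With $\PP_\cS$-probability at least $1-Ce^{-\gamma N^{1/4}}$, the following hold for all $t\le N^2$ and all $y\in A_t$:
\begin{enumerate}
\item[(a)] $t(z)\le t+C(|z-y|+s)$ for every $z\in\Z^d$;
\item[(b)] for every $u\in[0,s]$, the set $A_{t+u}$ contains a site within distance $Cs$ of $y$.
\end{enumerate}
\end{lem}

\begin{proof}
For an integer $k\le N^2$ and $y'\in A_k$, restart the process at time $k$ after blocking all occupied sites other than $y'$. We require that this restarted process:
\begin{itemize}
\item either dies by time $k+s$ or survives;
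\item stays within distance $K(u+s+1)$ of $y'$ up to time $k+u$, for all $u\ge0$;
\item if it survives, occupies each $z$ by time $k+C(|z-y'|+s)$.
\end{itemize}
By the Markov property and \eqref{eq:sc}, \eqref{eq:aml} and \eqref{eq:all}, a given pair $(y',k)$ violates these conditions with conditional probability at most $Ce^{-\gamma\sqrt s}$. The expected number of pairs is polynomial in $N$. So all pairs comply, with the stated probability.

Given $y\in A_t$, let $k=\max(0,\lfloor t\rfloor-s)$. By Lemma~\ref{lem:basic}(c), one of the processes restarted at time $k$ occupies $y$ at time $t$. It survives, either because $t-k\ge s$ or because $k=0$. Its starting point is within distance $Cs$ of $y$. The third condition now gives (a), and the second gives (b).
\end{proof}

\begin{lem}\label{lem:subadd}
Let $x,y\in\Z^d$ and $N=|x|+|y|+2$. Under $\PP_\cS$,
\[
t(x+y)\le t(x)+t'(y)+\rho,
\]
where $t'(y)$ is independent of $t(x)$, has the law of $t(y)$, and $\|\rho\|_2\le C\sqrt N$.
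\end{lem}

\begin{proof}
Let $S_0=t(x)$. At time $S_i$, let $y_i$ be an occupied site closest to $x$. Let $S_{i+1}$ be the extinction time of the process started at time $S_i$ from $\delta_{y_i}^-$. By \eqref{eq:sc} and Lemma~\ref{lem:restart}, $S_J-S_0$ has an exponential tail.

Up to null sets, $\cS(\delta_0^-)$ is the event that some attempt never fails. For $E\in\cF_{S_0}$ and a measurable set $B$ of marks, the strong Markov property gives
\[
\PP(E,\ \cS(\delta_0^-),\ \cH^{y_J,S_J}\in B)=\sum_i\PP(E,\ S_i<\infty,\ A_{S_i}\neq\emptyset)\,\theta\,\PP_\cS(B).
\]
So, under $\PP_\cS$, the marks $\cH^{y_J,S_J}$ have law $\PP_\cS$ and are independent of $t(x)$. Let $t'(y)$ be the hitting time of $y$ computed from these marks, and let $\rho=(t(x+y)-t(x)-t'(y))^+$.

With probability at least $1-Ce^{-\gamma N^{1/4}}$, the event of Lemma~\ref{lem:persist} occurs, $S_J-S_0\le s$, and $S_J+t'(y)\le N^2$. Then $|y_J-x|\le Cs$, by part (b) of that lemma. The site $y_J+y$ is occupied at time $S_J+t'(y)$, so part (a) gives $\rho\le Cs$. Outside this event we use $\rho\le t(x+y)$ and the Cauchy--Schwarz inequality.
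\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $m(x)=\EE_\cS t(x)$. Lemma~\ref{lem:subadd} gives
\[
m(x+y)\le m(x)+m(y)+C\sqrt{|x|+|y|+2}.
\]
A non-negative sequence with $a_{n+k}\le a_n+a_k+C\sqrt{n+k}$ is such that $a_n/n$ converges \cite{dBE52}. So $\nu(x)=\lim m(nx)/n$ exists. It is homogeneous, symmetric and subadditive, and $|x|/K\le\nu(x)\le C|x|$ by \eqref{eq:aml} and \eqref{eq:all}. It thus extends to a norm on $\mathbb R^d$.

For almost sure convergence we use the second-moment argument of Kesten and Hammersley \cite{Ham74}. Fix $z\in\Z^d$, and put $U_k=2^{-k}t(2^kz)$. Lemma~\ref{lem:subadd} with $x=y=2^kz$ gives
\[
\|U_{k+1}\|_2\le\big(\EE_\cS U_k^2-\tfrac12\Var U_k\big)^{1/2}+C_z2^{-k/2}.
\]
The $U_k$ are bounded in $L^2$. Squaring and summing therefore gives $\sum_k\Var U_k<\infty$. Hence $U_k\to\nu(z)$ almost surely.

By Lemma~\ref{lem:persist}(a) and the Borel--Cantelli lemma, almost surely, for all large $N$,
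\[
|t(x)-t(y)|\le C(|x-y|+\sqrt N)\qquad\text{for all }x,y\in Q_N.
\]
Here we first apply the lemma at $(0,0)$, to see that these hitting times are at most $N^2$. Fix $j\ge1$. For large $x$, choose $k$ with $j2^k\le|x|<j2^{k+1}$, and $z\in Q_{2j}$ with $|x-2^kz|\le2^k$. Comparing $t(x)$ with $t(2^kz)$ gives $\limsup|t(x)-\nu(x)|/|x|\le C/j$. Letting $j\to\infty$ proves the theorem for $c=\delta_0^-$.

Now let $c$ be finite, and make the attempts of Lemma~\ref{lem:subadd} from $S_0=0$. On $\cS(c)$, some process from $\delta_y^-$ started at a finite time survives and lies below $\chi^c$. So all the $t^c(x)$ are finite, and $\limsup t^c(x)/\nu(x)\le1$.

For the other bound, let $\mathcal E(c)=\{\liminf t^c(x)/\nu(x)<1\}$. This event increases with $c$, and we know that $\mathcal E(\delta_0^-)$ is null. The process from $\delta_0^-$ dominates $Q_M^-$ at time $1$ with positive probability. So $\mathcal E(Q_M^-)$ is null, and hence so is $\mathcal E(c_M)$, for every $M$. By Lemma~\ref{lem:forget}, $\mathcal E(c)$ is null.
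\end{proof}

\section{Detailed construction of the IS process}\label{sec:construction}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
It remains to treat IS. We work in a finite box, since the statement on $\Z^d$ follows by letting the box grow.

Using the marks with $(\beta,a,\kappa)=(\lambda,p,0)$, we define a process with four states: $1$ (fertile), $\mathsf S$ (sterile), and two empty states $0^+$ and $0^-$. A good healing mark sets the state to $0^+$, and a bad one sets it to $0^-$. An arrow from a fertile site turns $0^+$ into $1$ and turns $0^-$ into $\mathsf S$. Let $\widetilde{\mathcal L}$ be the generator. Consider the two sitewise projections
\[
\begin{array}{c|cccc}
 & 1 & 0^+ & 0^- & \mathsf S\\ \hline
\phi & 1 & 0 & -1 & -1\\
\psi & 1 & 0 & 0 & -1
\end{array}
\]
They have the same occupied sites. For $c$ with values in $\{-1,0,1\}$, let $\Pi(c,\cdot)$ be the law obtained by writing $\mathsf S$ for $-1$ and labelling each empty site independently, with $+$ having probability $p$. Start the four-state process from $\Pi(c,\cdot)$.

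After projection by $\phi$, each mark acts exactly as in the gated process, and the initial configuration is $\hat c$. It remains to show that the projection by $\psi$ is the IS process. We use the intertwining criterion of Rogers and Pitman \cite{RP81}. With $\mathcal L$ the IS generator, we claim that
\begin{equation}\label{eq:intertwine}
\Pi\widetilde{\mathcal L}=\mathcal L\Pi.
\end{equation}
Both generators are sums over sites, and $n_x$ is constant on the support of $\Pi(c,\cdot)$. So it suffices to compare the terms at one site $x$, for a function $f$ of the state at $x$. Put $\bar f=pf(0^+)+(1-p)f(0^-)$.
\begin{itemize}
\item If $c(x)=1$, both sides equal $\bar f-f(1)$.
\item If $c(x)=-1$, both sides equal $\bar f-f(\mathsf S)$.
\item If $c(x)=0$, the healing marks contribute nothing on the left, because they resample the label from its current law. The arrows contribute
\[
\lambda n_x\big[p\,(f(1)-f(0^+))+(1-p)(f(\mathsf S)-f(0^-))\big]=\lambda n_x\big[pf(1)+(1-p)f(\mathsf S)-\bar f\,\big],
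\]
which is the right-hand side.
\end{itemize}
This proves \eqref{eq:intertwine}, and hence $\Pi e^{t\widetilde{\mathcal L}}=e^{t\mathcal L}\Pi$.

The measure $\Pi(c',\cdot)$ is carried by $\psi^{-1}(c')$. By induction on $k$, given that the projections by $\psi$ at times $t_1<\dots<t_k$ are $c_1,\dots,c_k$, the four-state configuration at time $t_k$ has law $\Pi(c_k,\cdot)$. The projection at time $t_k+t$ then has conditional law $e^{t\mathcal L}(c_k,\cdot)$. So the projection by $\psi$ is the IS process.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{itemize}
\item Our proof of $\lambda_c/\lambda<p_{\IS}(\lambda)<p_{\SP}(\lambda)$ uses the speed of the rightmost particle, and so needs $d=1$. We expect these strict inequalities in every dimension, but we have not proved them.
\item The speed of the Spont process is not monotone in $\lambda$. Is its survival phase nevertheless an interval in $\lambda$ for each fixed $p$?
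\item The speeds vanish continuously at the thresholds. At what rate do they vanish?
\end{itemize}

\end{document}
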